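\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ER}{\mathbb{R}}
\newcommand{\EZ}{\mathbb{Z}}
\newcommand{\PE}{\mathbb{P}}
\newcommand{\ES}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemme}{Lemma}
\theoremstyle{definition}
\newtheorem{Remarque}{Remark}

\title{\textbf{Computation of the invariant measure for a L\'evy driven SDE:\\ The optimal dimension-free rate}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a recursive approximation of the invariant measure of a L\'evy driven SDE whose coefficients are only continuous and may be degenerate. Under the assumptions for which Euler schemes are known to converge at rate at best $n^{1/3}$, it converges at rate $n^{3/8}$, whatever the small jumps, at a polylogarithmic cost per step. More generally, for test functions $Af$ where $f$ has $s$ derivatives, and for a noise of index $\alpha\in[1,2]$, the exponent is $(s-\alpha)/(2s-\alpha)$. For $\alpha\in(1,2]$, we prove that no algorithm achieves a larger worst-case exponent in all dimensions.
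\end{abstract}

\section{Introduction}
The invariant distribution $\nu$ of an ergodic SDE can be computed along a single simulated path. One runs a scheme with decreasing steps and forms a weighted empirical measure $\bar\nu_n$ of its first $n$ positions. This method is due to Lamberton and Pag\`es \cite{LP} for Brownian diffusions, and to Panloup \cite{Pa,Pb} for L\'evy driven SDEs. Its error is measured on the functions $Af$, where $A$ is the generator, since $\nu(Af)=0$.

In \cite{Pb}, the coefficients are continuous and weakly mean-reverting, the noise may be degenerate, and $D^4f$ is Lipschitz. The Euler scheme with exact L\'evy increments then has rate $n^{1/3}$. These increments usually cannot be simulated, and the main theorem of \cite{Pb} measures what is lost by approximating them. Suppose that the small jumps are of $\alpha$-stable type and that the mean cost per step is bounded. The exponents obtained there are
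\[
\frac13\wedge\frac{2-\alpha}{4-\alpha}\quad\text{(small jumps removed)},\qquad
\frac13\wedge\frac{3-\alpha}{6-\alpha}\quad\text{(small jumps made Gaussian)}.
\]
The second one becomes $1/3$ under a symmetry condition.

Faster procedures have since been found under stronger assumptions. For smooth Brownian diffusions, Richardson--Romberg extrapolation gives the rate $n^{2/5}$ \cite{LPP}, and its multilevel version gives $n^{R/(2R+1)}$ with $R$ levels \cite{PP}. Pag\`es and Rey \cite{PR} obtain $n^{q/(2q+1)}$ for a Feller process, provided that a scheme of weak order $q$ is available. On a finite horizon, high order schemes for smooth L\'evy driven SDEs are built in \cite{T,KOT} by matching moments of the small jumps. A multilevel method for L\'evy driven invariant laws, based on strong approximation, is studied in \cite{NK}. Uniformly elliptic Brownian diffusions with $\mathcal C^1_b$ coefficients can even be simulated exactly at finite mean cost \cite{BJL}. These constructions all use some regularity of the coefficients. To our knowledge, no rate above $n^{1/3}$ was known in the setting of \cite{Pb}, even without jumps.

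The aim of this paper is to find the best exponent that can be guaranteed in that setting. We first introduce a scheme, called Scheme (R), which solves a local resolvent equation on polynomials at each step. Its rate has exponent
\begin{equation}\label{theta}
\theta(s,\alpha)=\frac{s-\alpha}{2s-\alpha}
\end{equation}
when $D^{s-1}f$ is Lipschitz and the noise has index $\alpha$ (Theorem \ref{upper}). The value $\alpha=2$ is always allowed. For the test functions of \cite{Pb}, the exponent is therefore at least $3/8$, with no condition on the small jumps. It tends to $1/2$ as $s$ grows, although the coefficients remain merely continuous.

It is then natural to ask for the rate $\sqrt n$ of the ergodic central limit theorem. We show that this is impossible in general. For $\alpha\in(1,2]$, no randomized algorithm which returns a probability measure after $n$ evaluations of the coefficients has a worst-case exponent above $\theta(s,\alpha)+O(1/d)$ in dimension $d$ (Theorem \ref{lower}).

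Several ingredients come from elsewhere. Matching local moments is the principle of Markov chain approximations \cite{KD} and of \cite{T,KOT}. Imposing the invariance equation on polynomials is the principle of moment relaxations such as \cite{KHM}. Our local problem is solved by the ``ellipsoid against hope'' of Papadimitriou and Roughgarden \cite{PRo}, which is applied to general vector fields in \cite{Z}. What we add is that the maximum principle supplies the oracle this method needs, without any knowledge of the coefficients. The lower bound uses Bakhvalov's averaging argument \cite{B}, together with a nested version of the ``crushed ice'' effect \cite{RT}: a diffusion quickly finds traps of very small volume.

\medskip\noindent
We use the following notations.

\noindent$\bullet$ Matrices carry the Frobenius norm. The constants $c,C>0$ may change from line to line.

\noindent$\bullet$ For an integer $s\ge3$, $\mathcal C_s$ is the set of $\mathcal C^{s-1}$-functions $f:\ER^d\to\ER$ such that
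\[
\|f\|_s:=|\nabla f(0)|+\sum_{j=2}^s\|D^jf\|_\infty<+\infty .
\]
Here $\|D^sf\|_\infty$ stands for the Lipschitz constant of $D^{s-1}f$.

\noindent$\bullet$ An EQ-function is a positive $\mathcal C^2$-function $V$ tending to $+\infty$ at infinity, with $|\nabla V|\le C\sqrt V$ and $D^2V$ bounded. Then $\inf V>0$ and $V(x')\le C(V(x)+|x-x'|^2)$.

\noindent$\bullet$ $\Gamma_n=\sum_{k\le n}\gamma_k$ and $\Gamma_n^{(t)}=\sum_{k\le n}\gamma_k^t$.

\medskip
Section \ref{setting} contains the assumptions and the scheme, and Section \ref{main} the two main theorems. They are proved in Sections \ref{proofupper} and \ref{prooflower}. Section \ref{add} shows that larger exponents are possible in low dimension.

\section{Setting and construction of the scheme}\label{setting}
We consider the SDE in $\ER^d$
\begin{equation}\label{sde}
dX_t=b(X_{t^-})dt+\sigma(X_{t^-})dW_t+\kappa(X_{t^-})dZ_t .
\end{equation}
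The coefficients are continuous, $W$ is an $l$-dimensional Brownian motion, and $Z$ is an independent centered purely discontinuous L\'evy process in $\ER^l$ with L\'evy measure $\pi$. The generator is
\[
Af(x)=\langle b,\nabla f\rangle(x)+\tfrac12\Tr(\sigma^*D^2f\sigma)(x)
+\int\big(f(x+\kappa(x)y)-f(x)-\langle\nabla f(x),\kappa(x)y\rangle\big)\pi(dy).
\]
A probability is called invariant if it is the marginal of a stationary solution of the martingale problem for $(A,\mathcal C_c^\infty)$. Let $p>2$, $0\le r<a\le1$, and let $V$ be an EQ-function. The assumptions of \cite{Pb} are
\begin{align*}
\mathbf{(H_p)}:&\quad \textstyle\int_{|y|>1}|y|^{2p}\pi(dy)<+\infty,\\
\mathbf{(S_{a,r})}:&\quad |b|^2\le CV^a,\qquad \|\sigma\|^2+\|\kappa\|^2\le CV^r,\\
\mathbf{(R_a)}:&\quad \langle\nabla V,b\rangle\le C-cV^a .
\end{align*}
For $\alpha\in[1,2]$, we describe the local activity of the noise by
\[
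\mathbf{(I_\alpha)}:\quad \sigma=0\text{ if }\alpha<2,\quad\text{and}\quad
\int\big(|y/u|^2\wedge|y/u|\big)\pi(dy)\le c_\pi u^{-\alpha}\quad\forall u\in(0,1],
\]
where $c_\pi\ge1$. Assumption $\mathbf{(I_2)}$ follows from $\mathbf{(H_p)}$, so it is no restriction. When $\sigma=0$, $\mathbf{(I_\alpha)}$ holds if $\int_{|y|\le1}|y|^\alpha\pi(dy)<+\infty$. It also holds if $1<\alpha<2$ and $\pi$ has a density $O(|y|^{-l-\alpha})$ near $0$.

\medskip\noindent
\textbf{Splitting of the generator.} Set
\[
S=1+|b|+\|\sigma\|^2+c_\pi(1+\|\kappa\|)^2,\qquad\text{so that}\quad S\le CV^{(a/2)\vee r}=o(V^a).
\]
For a step $\gamma\in(0,1]$, let $\rho=\gamma^{1/\alpha}$ and $u(x)=\rho/(1+\|\kappa(x)\|)$. Note that $\rho^2\le\gamma\le\rho$. We write
\begin{equation}\label{split}
\frac\gamma S Af=L^\gamma f+B^\gamma f,\qquad
B^\gamma f(x)=\frac{\gamma}{S(x)}\int_{|y|>u(x)}\big(f(x+\kappa(x)y)-f(x)\big)\pi(dy).
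\end{equation}
By $\mathbf{(I_\alpha)}$, the number $q(x)=\gamma\,\pi(|y|>u(x))/S(x)$ is at most $1$.

We call \emph{admissible} an operator with constant characteristics
\[
\Lambda\phi(z)=\langle\beta,\nabla\phi(z)\rangle+\tfrac12\Tr(QD^2\phi(z))
+\int_{|w|\le1}\big(\phi(z+w)-\phi(z)-\langle\nabla\phi(z),w\rangle\big)\varpi(dw)
\]
such that $Q\ge0$, $\varpi\ge0$ and $|\beta|+\Tr Q+\int|w|^2\varpi(dw)\le1$. Fix $x$ and put $\phi=f(x+\rho\,\cdot)$. Then
\begin{equation}\label{rescale}
L^\gamma f(x+\rho z)=\Lambda_z\phi(z),
\end{equation}
where $\Lambda_z$ has the following characteristics, all coefficients being evaluated at $x+\rho z$:
\[
\beta=\frac{\gamma}{\rho S}\Big(b-\kappa\int_{|y|>u}y\,\pi(dy)\Big),\qquad Q=\frac{\gamma}{\rho^2S}\sigma\sigma^*,
\]
and $\varpi$ is the image of $(\gamma/S)1_{\{|y|\le u\}}\pi$ under $y\mapsto\kappa y/\rho$. Since $|\kappa y|/\rho\le|y|/u$, Assumption $\mathbf{(I_\alpha)}$ and the definition of $S$ show that $\Lambda_z$ is admissible.

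Let $\mathcal Q=[-6,6]^d$. Let $\mathcal P$ be the space of polynomials on $\ER^d$ of degree at most $s-1$ which vanish at $0$, with the Euclidean norm of the coefficients. The scheme rests on the next lemma, in which no regularity of $z\mapsto\Lambda_z$ is assumed.

\begin{lemme}\label{local}
Let $(\Lambda_z)_{|z|\le4}$ be admissible operators. Suppose that a query at $z$ returns the linear form $P\mapsto\Lambda_zP(z)$ on $\mathcal P$. For $\eta\in(0,1/2]$, one can compute a finitely supported probability $\mu$ on $\mathcal Q$ such that
\begin{equation}\label{resolvent}
\Big|\int\big(P(z)-1_{\{|z|\le4\}}\Lambda_zP(z)\big)\mu(dz)\Big|\le\eta\|P\|\qquad\forall P\in\mathcal P .
\end{equation}
This takes at most $C\log(1/\eta)$ queries and $C\log^C(2/\eta)$ arithmetic operations, comparisons and square roots, where $C$ depends only on $d$ and $s$.
\end{lemme}

\noindent
\textbf{Scheme (R).} A step of size $\gamma$ from $x$ produces a pair $(Y,X')$ as follows.
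\begin{enumerate}
\item Set $x_0=x$. Given $x_i$, apply Lemma \ref{local} to the operators \eqref{rescale} at $x_i$, with $\eta=\rho^s/(2d(1+|x_i|))$. Draw $z$ from $\mu$ and set $x_{i+1}=x_i+\rho z$. Repeat this round until $|z|\le4$. Let $N$ be the number of rounds, and put $Y=x_N$.
\item With probability $q(Y)$, set $X'=Y+\kappa(Y)y$, where $y$ is drawn from the normalized restriction of $\pi$ to $\{|y|>u(Y)\}$. Otherwise set $X'=Y$.
\end{enumerate}
Let $(\gamma_k)$ be a sequence in $(0,1]$ with $\gamma_k\to0$ and $\Gamma_n\to+\infty$, and fix $\bar X_0\in\ER^d$. The pair $(\bar Y_k,\bar X_k)$ is obtained by a step of size $\gamma_k$ from $\bar X_{k-1}$, and $(\mathcal F_k)$ is the associated filtration. We define
\[
\tilde\nu_n=\frac1{\Gamma_n}\sum_{k=1}^n\frac{\gamma_k}{S(\bar Y_k)}\,\delta_{\bar Y_k},
\qquad \bar\nu_n=\frac{\tilde\nu_n}{\tilde\nu_n(1)} .
\]
The probability $\bar\nu_n$ is computed recursively and does not depend on the test function.

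\begin{Remarque}\label{cost}
We give unit cost to an evaluation of the coefficients, to an elementary operation, and to a draw from the uniform law or from a normalized tail of $\pi$. We do the same for the quantities $\pi(|y|>u)$, $\int_{|y|>u}y\,\pi(dy)$ and $\int_{|y|\le u}y^{\otimes j}\pi(dy)$, $2\le j\le s-1$. The Gaussian scheme of \cite{Pb} uses the same data, with $j=2$ only.
\end{Remarque}

\section{Main results}\label{main}
We denote the carr\'e du champ by
\[
\mathcal Ef(x)=(A(f^2)-2fAf)(x)=|\sigma^*\nabla f|^2(x)+\int\big(f(x+\kappa(x)y)-f(x)\big)^2\pi(dy).
\]

\begin{theorem}\label{upper}
Let $s\ge3$, $\alpha\in[1,2]$, $p>2$ and $0\le r<a\le1$. Assume $\mathbf{(H_p)}$, $\mathbf{(S_{a,r})}$, $\mathbf{(R_a)}$ and $\mathbf{(I_\alpha)}$. Let $f\in\mathcal C_s$ with $f=O(V)$.

\noindent(a) For every $n\ge1$ and $t>0$,
\[
\PE\Big(|\bar\nu_n(Af)|>t\Big(\frac1{\sqrt{\Gamma_n}}+\frac{\Gamma_n^{(s/\alpha)}}{\Gamma_n}\Big)\Big)\le\frac C{\sqrt t}.
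\]
The constant depends on $(b,\sigma,\kappa)$ only through the constants in the assumptions, and on $f$ only through bounds on $\|f\|_s$ and $\sup|f|/V$.

\noindent(b) Assume that \eqref{sde} has a unique invariant probability $\nu$. Then $\bar\nu_n(g)\to\nu(g)$ in probability for every continuous $g=o(V^{p+a-1})$. If moreover $\Gamma_n^{(s/\alpha)}/\sqrt{\Gamma_n}\to0$, then
\[
\sqrt{\Gamma_n}\,\bar\nu_n(Af)\xrightarrow[n\to+\infty]{\mathcal L}\mathcal N\big(0,\nu(S)\,\nu(\mathcal Ef)\big).
\]

\noindent(c) On average, step $n$ uses at most $C\log(3n/\gamma_n)$ evaluations of the coefficients, and its total cost is at most $C\log^C(3n/\gamma_n)$.
\end{theorem}

\noindent
\textbf{Particular case.} Let $\gamma_n=\gamma_1n^{-\zeta}$ and $\zeta_*=\alpha/(2s-\alpha)$. For $\zeta\in(\zeta_*,1)$, the central limit theorem holds at rate $n^{(1-\zeta)/2}$. For $\zeta=\zeta_*$, the sequence $(n^{\theta(s,\alpha)}\bar\nu_n(Af))_{n\ge1}$ is tight. In both cases, the mean cost of $n$ steps is $O(n\log^Cn)$.

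The test functions of \cite{Pb} belong to $\mathcal C_5$ and are $O(V)$. For them, and without any symmetry of $\pi$, the exponents compare as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
Noise & Gaussian scheme of \cite{Pb} & Scheme (R)\\\hline
any $\sigma$, jumps of stable type with index $\alpha$ & $\frac13\wedge\frac{3-\alpha}{6-\alpha}$ & $\frac38$\\
$\sigma=0$, jumps of stable type with $1<\alpha<2$ & $\frac13\wedge\frac{3-\alpha}{6-\alpha}$ & $\frac{5-\alpha}{10-\alpha}$\\
$\sigma=0$, jumps of finite variation & $\frac13$ & $\frac49$
\end{tabular}
\end{center}

\begin{Remarque}
The condition $p/2+a-1>2r$ and the growth condition on $\nabla f$ in \cite{Pb} are not needed. The factor $\nu(S)$ comes from the time change in \eqref{split}. If one normalizes by the square root of the total weight $\Gamma_n\tilde\nu_n(1)$, the variance is $\nu(\mathcal Ef)$, as in \cite{Pb}. As in that paper, the test functions are given in the form $Af$, and we do not study the Poisson equation. The constants in Lemma \ref{local} grow quickly with $d$ and $s$, so we make no claim of practical efficiency.
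\end{Remarque}

We now turn to optimality. Let $\Pi$ be the projection onto $[-5,5]^d$. For $\alpha\in(1,2]$, let $\mathfrak E(d,\alpha)$ be the class of equations
\begin{equation}\label{hard}
dX_t=(\Pi(X_t)-X_t)\,dt+\Sigma(X_{t^-})\,dZ^\alpha_t .
\end{equation}
Here $Z^2$ is a $d$-dimensional Brownian motion. For $\alpha<2$, $Z^\alpha$ is the centered pure jump process with L\'evy measure $1_{\{|z|\le1\}}|z|^{-d-\alpha}dz$. The matrix $\Sigma$ is diagonal and smooth with bounded derivatives, and its diagonal entries lie in $[k_0,1]$ for some $k_0>0$ depending on $\Sigma$.

These equations satisfy the assumptions of Theorem \ref{upper} with $V=1+|x|^2$, $a=1$, $r=0$ and constants independent of $\Sigma$. Each has a unique invariant probability (Lemma \ref{unique}).

An \emph{algorithm with $n$ evaluations} evaluates $\Sigma$ at $n$ points, which it may choose adaptively and at random. It then returns a probability measure $\mu_n$ on $\ER^d$. Its other computations are free, and $\mu_n$ need not be discrete.

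\begin{theorem}\label{lower}
Let $s\ge3$ and $\alpha\in(1,2]$. Let $J\ge2$ be an integer and $d\ge(s+2)J$. There is $c>0$ such that, for every large $n$ and every algorithm with $n$ evaluations, one can find an equation in $\mathfrak E(d,\alpha)$ and a function $f$ with $f(0)=0$ and $\|f\|_s\le1$ for which
\[
\PE\Big(|\mu_n(Af)|\ge c\,n^{-\theta(s,\alpha)-\frac{\alpha}{(\alpha-1)J}}\Big)\ge\frac1{10}.
\]
\end{theorem}

Let $\theta_d^*$ be the supremum of the $t$ for which some algorithms with $n$ evaluations make $n^t\mu_n(Af)$ tight, uniformly over $\mathfrak E(d,\alpha)$ and $\|f\|_s\le1$. Markov's inequality turns the mean cost of Theorem \ref{upper}(c) into a deterministic budget. Hence, for $d\ge2(s+2)$,
\[
\frac{s-\alpha}{2s-\alpha}\ \le\ \theta^*_d\ \le\ \frac{s-\alpha}{2s-\alpha}+\frac{\alpha}{(\alpha-1)\lfloor d/(s+2)\rfloor}.
\]
In the setting of \cite{Pb}, the best exponent valid in all dimensions is thus exactly $3/8$. With one derivative fewer, it would be $\theta(4,2)=1/3$.

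\begin{Remarque}
Theorem \ref{lower} is a worst-case statement, matching the uniform bound of Theorem \ref{upper}(a). The hard equation depends on $n$, and the derivatives of $\Sigma$ are not bounded uniformly in $n$. We do not prove a lower bound for $\alpha=1$, and we do not determine $\theta_d^*$ for a fixed $d$.
\end{Remarque}

\section{Proof of Theorem \ref{upper}}\label{proofupper}
We first estimate one step (Lemma \ref{step}) and then prove a law of large numbers (Lemma \ref{lln}). The theorem follows in Subsection \ref{synth}. The proof of Lemma \ref{local} is postponed to Subsection \ref{prooflocal}. Throughout, $\mathcal V=V^{p+a-1}$. Since $p>2$, we have $S^2\le CSV=o(\mathcal V)$.

\subsection{One-step estimates and convergence}
For a step of size $\gamma$ from $x$, set
\[
\xi(f)=f(X')-f(x)-\gamma\frac{Af}{S}(Y),\qquad G_f=|\nabla f|^2+\Big(\frac{Af}S\Big)^2+\frac{\mathcal Ef}{S}.
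\]

\begin{lemme}\label{step}
Let $f\in\mathcal C_s$. The following bounds hold uniformly in $x$ and $\gamma\in(0,1]$.

\noindent(a) $|\ES\,\xi(f)|\le C\|f\|_s\,\gamma^{s/\alpha}$.

\noindent(b) $\ES V^p(X')-V^p(x)\le\gamma\big(C-c\,\ES\{(\mathcal V/S)(Y)\}\big)$.

\noindent(c) $\ES\,\xi(f)^2\le C\gamma\,\ES G_f(Y)+C\|f\|_s^2\gamma^2$.

\noindent(d) If $f$ has compact support, then $|\xi(f)|\le C_f$ and $\big|\ES\,\xi(f)^2-\gamma\,\ES\{(\mathcal Ef/S)(Y)\}\big|\le C_f\gamma^{3/2}$.
\end{lemme}

\begin{proof}
Consider one round, and apply \eqref{resolvent} to $P=|z|^2$. We have $\Lambda_zP(z)\le2|z|+1$ and $\eta\|P\|\le1$. Hence $\mu(|z|^2)\le2\mu(|z|^2)^{1/2}+2$, so that $\mu(|z|^2)\le8$ and $\mu(|z|>4)\le1/2$. Each round is therefore the last one with conditional probability at least $1/2$, and
\begin{equation}\label{geom}
\PE(N>i)\le2^{-i},\qquad |Y-x|\le CN\rho .
\end{equation}

For a $\mathcal C^2$-function $f$, set
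\[
e_f(x_i)=\int\big(f(x_i+\rho z)-f(x_i)-1_{\{|z|\le4\}}L^\gamma f(x_i+\rho z)\big)\mu(dz).
\]
Let $\phi=f(x_i+\rho\,\cdot)-f(x_i)$. By \eqref{rescale}, \eqref{resolvent} and admissibility,
\begin{equation}\label{round}
|e_f(x_i)|\le\eta\|P\|+C\|\phi-P\|_{\mathcal C^2(\mathcal Q)}\qquad\forall P\in\mathcal P .
\end{equation}
We sum over the rounds and use $\ES\{f(X')\mid Y\}=f(Y)+B^\gamma f(Y)$. By \eqref{split}, this gives
\begin{equation}\label{sum}
\ES\,\xi(f)=\ES\sum_{i<N}e_f(x_i).
\end{equation}
For $f\in\mathcal C_s$ or $f=V^p$, the terms grow at most polynomially in $i$, so \eqref{geom} justifies the summation.

(a) Take for $P$ the Taylor polynomial of $\phi$ of order $s-1$. Then $\|P\|\le C(1+|x_i|)\|f\|_s$ and $\|\phi-P\|_{\mathcal C^2(\mathcal Q)}\le C\|f\|_s\rho^s$. Thus $|e_f|\le C\|f\|_s\rho^s$, and we conclude by \eqref{sum} and $\ES N\le2$.

(b) We have $|\nabla V^p(x)|\le C(1+|x|)V^{p-1}(x)$ and $\|D^2V^p\|\le CV^{p-1}$. With the Taylor polynomial of order $1$, \eqref{round} gives $|e_{V^p}|\le C\gamma V^{p-1}$. Moreover $V(x_{N-1})\le CV(Y)$, so that
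\[
\ES\sum_{i<N}V^{p-1}(x_i)\le2\,\ES V^{p-1}(x_{N-1})\le C\,\ES V^{p-1}(Y).
\]
By Taylor's formula and $\mathbf{(H_p)}$, the noise terms of $AV^p$ are bounded by
\[
C\big(V^{p-1}(\|\sigma\|^2+\|\kappa\|^2)+\|\kappa\|^{2p}\big)\le CV^{p-1+r}.
\]
Since $r<a$, Assumption $\mathbf{(R_a)}$ yields
\begin{equation}\label{lyap}
AV^p\le C-c\mathcal V .
\end{equation}
By \eqref{sum}, $\ES V^p(X')-V^p(x)$ is at most $\gamma\,\ES\{S^{-1}(C-c\mathcal V+CSV^{p-1})(Y)\}$. As $S\ge1$ and $SV^{p-1}=o(\mathcal V)$, (b) follows.

(c) First, $\ES\{(f(X')-f(Y))^2\mid Y\}\le\gamma(\mathcal Ef/S)(Y)$. Next, by \eqref{geom},
\[
\ES(f(Y)-f(x))^2\le C\rho^2|\nabla f(x)|^2+C\|f\|_s^2\rho^4
\le C\rho^2\,\ES|\nabla f(Y)|^2+C\|f\|_s^2\rho^4 .
\]
Since $\rho^2\le\gamma$, (c) follows.

(d) Here $Af/S$ and $\mathcal Ef/S$ are bounded, and so is $\xi(f)$. The function $g=(f-f(x))^2$ satisfies $\|g\|_s\le C_f$ and $Ag=\mathcal Ef+2(f-f(x))Af$. Applying (a) to $g$, and using $\ES|f(Y)-f(x)|\le C_f\rho$, we get
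\[
\ES(f(X')-f(x))^2=\gamma\,\ES\{(\mathcal Ef/S)(Y)\}+O(\gamma\rho+\rho^3).
\]
The remainder is $O(\gamma^{3/2})$. It remains to note that $\xi(f)=f(X')-f(x)+O(\gamma)$.
\end{proof}

Summing (b) over the steps gives
\begin{equation}\label{moments}
\ES V^p(\bar X_n)\le C\Gamma_n,\qquad \ES\,\tilde\nu_n(\mathcal V)\le C .
\end{equation}
Let $\xi_k(f)$ be the variable $\xi(f)$ of step $k$, and let $M_n(f)=\sum_{k\le n}(\xi_k(f)-\ES\{\xi_k(f)\mid\mathcal F_{k-1}\})$. By (a) and (c),
\begin{gather}
\Gamma_n\tilde\nu_n(Af)=f(\bar X_n)-f(\bar X_0)-M_n(f)+O\big(\|f\|_s\Gamma_n^{(s/\alpha)}\big),\label{decomp}\\
\ES M_n(f)^2\le C\Gamma_n\,\ES\,\tilde\nu_n(SG_f)+C\|f\|_s^2\,\Gamma_n^{(2)}.\label{var}
\end{gather}

Suppose now that $|f|\le CV$. Taylor's formula on a segment of length $\sqrt{V(x)}$ starting at $x$ gives $|\nabla f|^2\le CV$. We also have $|Af|\le CS(1+|\nabla f|)$ and $\mathcal Ef\le C(S|\nabla f|^2+S^2)$. Hence $G_f\le CV$. By \eqref{moments}, $\ES|f(\bar X_n)|\le C\Gamma_n^{1/p}$. Then \eqref{moments}--\eqref{var} imply
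\begin{equation}\label{L1}
\ES|\tilde\nu_n(Af)|\le C\Big(\frac1{\sqrt{\Gamma_n}}+\frac{\Gamma_n^{(s/\alpha)}}{\Gamma_n}\Big)\xrightarrow[n\to+\infty]{}0 .
\end{equation}

\begin{lemme}\label{lln}
Assume that $\nu$ is the unique invariant probability. Then $\nu(\mathcal V)<+\infty$, and $\tilde\nu_n(g)\to\nu(g)/\nu(S)$ in probability for every continuous $g=o(\mathcal V)$.
\end{lemme}

\begin{proof}
Let $\mathcal M_R$ be the set of positive measures $\mu$ with $\mu(S)=1$ and $\mu(\mathcal V)\le R$. It is weakly compact, and $\mu\mapsto\mu(g)$ is continuous on it. By \eqref{moments}, $\PE(\tilde\nu_n\notin\mathcal M_R)\le C/R$.

Since $\kappa(x)=o(|x|)$, $A$ maps $\mathcal C_c^\infty$ into $\mathcal C_0$. It also satisfies the positive maximum principle. By Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EK}, a probability $\mu$ with $\mu(Af)=0$ for all $f\in\mathcal C_c^\infty$ is then invariant.

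Consider the compact sets
\[
\{\mu\in\mathcal M_R:\ |\mu(Af_i)|\le\varepsilon,\ i=1,\dots,j\},\qquad \varepsilon>0,\quad f_1,\dots,f_j\in\mathcal C_c^\infty .
\]
By \eqref{L1}, each of them contains $\tilde\nu_n$ with probability at least $1-C/R-o(1)$. For large $R$, they thus have the finite intersection property, and their intersection can only be $\{\nu/\nu(S)\}$. In particular $\nu(\mathcal V)<+\infty$. By compactness, every neighborhood of $\nu/\nu(S)$ in $\mathcal M_R$ contains one of these sets. Letting $R\to+\infty$ completes the proof.
\end{proof}

\subsection{Synthesis and proof of Theorem \ref{upper}}\label{synth}
(a) By the Cauchy--Schwarz inequality, $1=\tilde\nu_n(S)^2\le\tilde\nu_n(1)\tilde\nu_n(S^2)$. So $\ES\{1/\tilde\nu_n(1)\}\le C$ by \eqref{moments}, and
\[
\ES|\bar\nu_n(Af)|^{1/2}\le C\big(\ES|\tilde\nu_n(Af)|\big)^{1/2}.
\]
The claim follows from \eqref{L1} and Markov's inequality.

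(b) Lemma \ref{lln} gives the first assertion, and shows that $\tilde\nu_n(1)\to1/\nu(S)$. Since $p>2$, $f(\bar X_n)/\sqrt{\Gamma_n}\to0$ in $L^1$. By \eqref{decomp}, it remains to prove that
\begin{equation}\label{clt}
M_n(f)/\sqrt{\Gamma_n}\xrightarrow{\ \mathcal L\ }\mathcal N\big(0,\nu(\mathcal Ef)/\nu(S)\big).
\end{equation}
Suppose first that $f$ has compact support. By Lemma \ref{step}(a) and (d), $M(f)$ has bounded increments and
\[
\langle M(f)\rangle_n=\sum_{k\le n}\gamma_k\,\ES\{(\mathcal Ef/S)(\bar Y_k)\mid\mathcal F_{k-1}\}+o(\Gamma_n).
\]
The sum differs from $\Gamma_n\tilde\nu_n(\mathcal Ef)$ by a martingale with variance $O(\Gamma_n^{(2)})$. By Lemma \ref{lln}, $\langle M(f)\rangle_n/\Gamma_n\to\nu(\mathcal Ef)/\nu(S)$ in probability. The martingale central limit theorem \cite[Corollary 3.1]{HH} gives \eqref{clt}.

In general, set $f_R=f\,\psi(\cdot/R)$, where $\psi\in\mathcal C_c^\infty$ equals $1$ near $0$. Since $|f|\le C(1+|x|^2)$ and $|\nabla f|\le C(1+|x|)$, the norms $\|f_R\|_s$ are bounded for $R\ge1$. Hence $G_{f-f_R}\le CV$ uniformly in $R$. On a fixed ball and for large $R$, only jumps with $|y|\ge cR$ contribute to $G_{f-f_R}$. This function therefore tends to $0$ locally uniformly. As $SV=o(\mathcal V)$, \eqref{moments} and \eqref{var} yield
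\[
\lim_{R\to+\infty}\limsup_{n\to+\infty}\frac{\ES M_n(f-f_R)^2}{\Gamma_n}=0 .
\]
In the same way $\nu(\mathcal E(f-f_R))\to0$, so that $\nu(\mathcal Ef_R)\to\nu(\mathcal Ef)$. Thus \eqref{clt} passes from $f_R$ to $f$.

(c) By $\mathbf{(I_\alpha)}$, $\ES\{|X'-Y|\mid Y\}\le\rho$. With \eqref{geom}, this gives $\ES|\bar X_n|\le Cn$. In round $i$ of step $n$, we have $\log(2/\eta)\le C\log((3+i+|\bar X_{n-1}|)/\gamma_n)$. The result follows from Lemma \ref{local}, \eqref{geom} and Jensen's inequality.\qed

\subsection{Proof of Lemma \ref{local}}\label{prooflocal}
For $z\in\mathcal Q$, define $v_z\in\mathcal P$ by $\langle v_z,P\rangle=P(z)-1_{\{|z|\le4\}}\Lambda_zP(z)$. By admissibility, $\|v_z\|\le C_0$ for some $C_0\ge1$. We must find a convex combination of the $v_z$ with norm at most $\eta$.

\smallskip\noindent
\emph{Step 1. Given $P$ with $\|P\|\le1$, we can find $z\in\mathcal Q$ with $\langle v_z,P\rangle\ge-\eta/4$, without any query.}

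Let $z\in\mathcal Q$ be within distance $\tau\le1$ of a maximizer $z^*$ of $P$ on $\mathcal Q$. Since $P(z^*)\ge P(0)=0$, we have $P(z)\ge-C\tau$. If $|z|\le4$, the unit ball around $z^*$ lies in $\mathcal Q$, and so $\Lambda P(z^*)\le0$ for \emph{every} admissible $\Lambda$. The polynomial $\Lambda_zP$ has bounded coefficients, whence $\Lambda_zP(z)\le C\tau$. It suffices to take $\tau=c\eta$.

By the Tarski--Seidenberg theorem, the statement ``a given box contains a maximizer of $P$ on $\mathcal Q$'' is equivalent to a fixed quantifier-free formula in the coefficients of $P$ and the corners of the box. It is thus decided in a bounded number of operations. Bisection finds $z$ in $C\log(1/\eta)$ operations.

\smallskip\noindent
\emph{Step 2. The ellipsoid method.}

Start from the unit ball of $\mathcal P$, and let $P_i$ be the center of the current ellipsoid. If $\|P_i\|>1$, keep the half where $\langle P_i,P-P_i\rangle\le0$. Otherwise, let $z_i$ be given by Step 1 for $P_i$, obtain $v_{z_i}$ by at most one query, and keep the half where $\langle v_{z_i},P-P_i\rangle\le0$. (If $v_{z_i}=0$, we are done.) The next ellipsoid is the smallest one containing the kept half. It is explicit, and the volume is multiplied by a factor less than $1$ which depends only on $\dim\mathcal P$ \cite[Chapter 3]{GLS}.

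Suppose that the convex hull of the $v_{z_i}$ obtained so far is at distance more than $\eta$ from $0$. Then some unit vector $P^*$ satisfies $\langle v_{z_i},P^*\rangle\le-\eta$ for all $i$. On the ball with center $P^*/2$ and radius $\eta/(4C_0)$, we have
\[
\|P\|\le1\qquad\text{and}\qquad\langle v_{z_i},P\rangle\le-\eta/4\le\langle v_{z_i},P_i\rangle .
\]
This ball has therefore survived every cut. By comparing volumes, this is impossible after $C\log(1/\eta)$ iterations.

Finally, the point of the hull nearest to $0$ is a convex combination of at most $\dim\mathcal P+1$ affinely independent vectors $v_{z_i}$. Enumerating these subsets gives $\mu$ in $C\log^C(2/\eta)$ operations.\qed

\section{Proof of Theorem \ref{lower}}\label{prooflower}
We build a random equation in which a last block of coordinates, the label, essentially moves only when each of $J$ other blocks lies in a hidden trap. A first test function forces $\mu_n$ to give mass to this set (Lemma \ref{F}). A second one detects whether that mass is carried by too few labels (Lemma \ref{g}). Lemma \ref{search} then shows that the traps must be searched for anew for each label.

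Throughout, $\theta=\theta(s,\alpha)$, $b(x)=\Pi(x)-x$, and $n$ is large. The constants do not depend on $n$ or on the traps. We first check uniqueness.

\begin{lemme}\label{unique}
Every equation in $\mathfrak E(d,\alpha)$ has a unique invariant probability.
\end{lemme}

\begin{proof}
The coefficients are Lipschitz, so the solution is a Feller process. Existence follows from \eqref{lyap}. If uniqueness failed, there would be two distinct ergodic laws $\nu_1$ and $\nu_2$. Let $E_i$ be the set of starting points from which the occupation measures converge a.s.\ to $\nu_i$. These sets are nonempty and disjoint. We show that both have full Lebesgue measure, which is absurd.

Start from $x\in E_i$. Then $X_T\in E_i$ a.s.\ for every finite stopping time $T$. If $\alpha=2$, the law of $X_1$ is equivalent to Lebesgue measure, and we are done. If $\alpha<2$, let $T$ be the first time at which $|\Delta Z^\alpha|>\varepsilon$. Given $X_{T^-}$, the variable $X_T$ has a positive density on $\{x':\varepsilon<|x'-X_{T^-}|<k_0\}$. Since $X_{T^-}\to x$ as $\varepsilon\to0$, almost every point of the ball $B(x,k_0)$ is in $E_i$. We conclude by iteration.
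\end{proof}

\subsection{An equation with hidden traps}
Write $x=(x_1,\dots,x_J,x_{J+1})$, with $x_j\in\ER^3$ for $j\le J$. The label is $y=x_{J+1}\in\ER^m$, where $m=d-3J\ge(s-1)J\ge4$. Let $M\ge1$ be a constant to be chosen, and set
\[
\ell=\big\lceil n^{(1-2\theta)/(3J)}\big\rceil,\qquad K=\ell^3,\qquad
h=\rho_{J+1}=K^{-1/(\alpha-1)},\qquad \rho_j^\alpha=\frac{\rho_{j+1}^\alpha}{MK}\quad(j\le J).
\]
Since $1-2\theta=\alpha/(2s-\alpha)$ and $m/(\alpha-1)>2J(s-\alpha)/\alpha$, we have
\begin{equation}\label{param}
nK^{-J}\asymp n^{2\theta}\asymp K^{2J(s-\alpha)/\alpha},\qquad n^{2\theta}h^m\to0 .
\end{equation}

Put $u_j=x_j/\rho_j$, $u_{\ge j}=(u_j,\dots,u_{J+1})$ and $u_{>j}=u_{\ge j+1}$. Fix a nonnegative $\chi\in\mathcal C_c^\infty((-1,1))$ whose integer translates sum to $1$. We also write $\chi$ for its tensor powers. A lattice point $v$ is a \emph{neighbor} of $u$ if $|u-v|_\infty<1$.

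For each $j\le J$ and each lattice point $w$ in the space of $u_{>j}$, draw $\omega_j(w)$ uniformly in $\{1,\dots,\ell\}^3$, independently. A lattice point $v=(v_j,w)$ is \emph{marked at level $j$} if $v_j\equiv\omega_j(w)$ modulo $\ell$. Fix a smooth function $\tau:\ER\to[0,1]$ with $\tau(0)=0$ and $\tau=1$ on $[1/2,+\infty)$. Define
\begin{gather*}
\Phi_j(x)=K\sum_{v\text{ marked at level }j}\chi(u_{\ge j}-v)\in[0,K],\qquad \tau_j=\tau(\Phi_j),\\
\lambda_j=\tau_1\cdots\tau_{j-1}(1-\tau_j)\quad(j\le J),\qquad \lambda=\lambda_{J+1}=\tau_1\cdots\tau_J .
\end{gather*}
The $\lambda_j$ sum to $1$. We let $\Sigma(x)$ act on block $j$ as multiplication by $k_j(x)$, where
\[
k_j^\alpha=K^{-2}+(1-K^{-2})\lambda_j .
\]
For every $\omega$, this defines an equation in $\mathfrak E(d,\alpha)$. We write its generator as $A=\langle b,\nabla\rangle+A^0$.

\subsection{Two test functions}
For $\alpha=2$, let $\mathcal D_j=\frac12\Delta_{x_j}$. For $\alpha<2$, let
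\[
\mathcal D_j\varphi(x)=\mathrm{p.v.}\int_{\ER^d}\big(\varphi(\dots,x_j+z_j,\dots)-\varphi(x)\big)|z|^{-d-\alpha}dz .
\]
In both cases, $\mathcal D_j$ is the Fourier multiplier $\mathcal D$ with symbol $-c_*|\xi|^\alpha$, $c_*>0$, acting on block $j$.

Let $\varphi\in\mathcal C^2_b$ depend only on $x_{\ge j}$. Suppose that $|\varphi|\le H$, and that its second derivatives in $x_{>j}$ are bounded by $H\rho^{-2}$, with $\rho\le1$. Then
\begin{equation}\label{freeze}
|A^0\varphi-k_j^\alpha\mathcal D_j\varphi|\le CH\rho^{-\alpha}.
\end{equation}
This is clear for $\alpha=2$. For $\alpha<2$, the L\'evy measure is invariant under $z_{>j}\mapsto-z_{>j}$. Suppressing the displacement in $x_{>j}$ thus changes $A^0\varphi$ by at most
\[
CH\int(1\wedge|z/\rho|^2)|z|^{-d-\alpha}dz\le CH\rho^{-\alpha}.
\]
Adding the jumps with $|z|>1$ costs at most $CH$, and \eqref{freeze} follows by scaling.

\begin{lemme}\label{F}
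One can choose $M$ and $C_1$ such that, for large $n$ and every $\omega$, there is a function $F$ with
\[
\|F\|_s\le Ch^{-s}n^{\theta}\qquad\text{and}\qquad AF\ge\tfrac14-C_1\lambda\,1_{\{|y|<2\}} .
\]
\end{lemme}

\begin{proof}
On $\ER^3$, define the $\ell\EZ^3$-periodic function
\[
\Psi(u)=\frac1K\sum_{\xi\in(2\pi/\ell)\EZ^3\setminus\{0\}}\frac{\hat\chi(\xi)}{c_*|\xi|^\alpha}e^{i\langle\xi,u\rangle}.
\]
By Poisson summation, $\mathcal D\Psi=1/K-\sum_{v\in\ell\EZ^3}\chi(\cdot-v)$. The function $|\xi|^{-\alpha}$ is locally integrable in $\ER^3$, and $\hat\chi$ decays rapidly. Hence $\Psi$ and each of its derivatives are bounded uniformly in $\ell$. For $j\le J$, set
\[
f_j(x)=K\rho_j^\alpha\sum_w\chi(u_{>j}-w)\,\Psi(u_j-\omega_j(w)),\qquad\text{so that}\quad\mathcal D_jf_j=1-\Phi_j .
\]
If $\lambda_j>0$, then $\Phi_j<1/2$. Since $0\le k_j^\alpha-\lambda_j\le K^{-2}$, we get $k_j^\alpha\mathcal D_jf_j\ge\lambda_j/2-1/K$. Apply \eqref{freeze} with $H=CK\rho_j^\alpha$ and $\rho=\rho_{j+1}$. The error is at most $C/M$, with $C$ independent of $M$. We can therefore fix $M$ such that, for large $n$,
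\[
A^0\sum_{j\le J}f_j\ge\frac{1-\lambda}2-\frac1{16}.
\]

Let $\varphi_0(y)=e^{-m|y|^2}$. Its Laplacian is positive on $\{|y|\ge1\}$. The jumps of the label are isotropic and of size at most $1$. By the mean value formula (or directly if $\alpha=2$),
\[
A^0\varphi_0\ge c\,k_{J+1}^2\min_{|y'-y|\le1}\Delta\varphi_0(y')>0\qquad\text{for }|y|\ge2 .
\]
Everywhere, $|A^0\varphi_0|\le Ck_{J+1}^2$ and $\lambda^2\le k_{J+1}^2\le\lambda+K^{-2}$.

Choose $c_0>0$ such that $A^0(c_0|x|^2)\le1/16$, and set
\[
F=\sum_{j\le J}f_j-c_0|x|^2+C_2\,\varphi_0(y),
\]
with $C_2>0$ to be chosen. We have $\|\nabla f_j\|_\infty\le CK\rho_J^{\alpha-1}\to0$. Denote scalar coordinates by superscripts. Then $b^ix^i\le0$, and $b^i=0$ unless $|x^i|>5$. For large $n$, it follows that
\[
\langle b,\nabla F\rangle\ge c_0\sum_i|b^ix^i|\ge1_{\{|x|>R_0\}},
\]
where $R_0$ depends only on $c_0$ and $d$. We now choose $C_2$ such that $C_2A^0\varphi_0\ge\lambda^2$ when $2\le|y|\le R_0$. Altogether,
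\[
AF\ge\tfrac38-\tfrac\lambda2+1_{\{|x|>R_0\}}+C_2A^0\varphi_0 .
\]
If $|y|\ge2$, this is at least $3/8-\lambda/2+\lambda^2\ge1/4$. If $|y|<2$, it is at least $1/4-C_1\lambda$ for large $n$.

Finally, by \eqref{param} and since $Kh^\alpha\le1$,
\[
\|F\|_s\le CK\rho_1^{\alpha-s}\le CKh^{\alpha-s}K^{J(s-\alpha)/\alpha}\le Ch^{-s}n^\theta .\qedhere
\]
\end{proof}

Let $\mathcal Z=\{w\in\EZ^m:|hw|\le3\}$. For $U\subset\mathcal Z$, set $\chi_U(y)=\sum_{w\in U}\chi(y/h-w)$.

\begin{lemme}\label{g}
There are functions $(g_w)_{w\in\mathcal Z}$ with the following properties. For all signs $(\varepsilon_w)$, we have $\|\sum_w\varepsilon_wg_w\|_s\le Ch^{-s}$. For every $U\subset\mathcal Z$ with $|U|h^m\le1$,
\[
\sum_{w\in U}Ag_w\ge\lambda\,\chi_U-C(|U|h^m)^{\alpha/m}.
\]
\end{lemme}

\begin{proof}
Let $I(y)=c|y|^{\alpha-m}$ be the Riesz kernel, normalized so that $\mathcal D(I*\varphi)=-\varphi$ for $\varphi\in\mathcal C_c^\infty(\ER^m)$. Let $\psi$ be smooth, equal to $1$ on $B(0,4)$ and supported in $B(0,5)$. Set $g_w=-\psi\cdot(I*\chi_{\{w\}})$. The first property holds because $I$ is locally integrable.

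Let $g=\sum_{w\in U}g_w$. Since $0\le\chi_U\le1$ and $\int\chi_U=|U|h^m$, we have $\|g\|_\infty\le C(|U|h^m)^{\alpha/m}$. For large $n$, the supports of $\chi_U$ and $1-\psi$ are at distance at least $1/2$. So $(1-\psi)(I*\chi_U)$ has $\mathcal C_b^2$-norm at most $C|U|h^m$, and $\mathcal Dg=\chi_U+O(|U|h^m)$.

The label components of $b$ vanish for $|y|\le5$, so that $Ag=A^0g$. We conclude by \eqref{freeze} with $j=J+1$ and $\rho=1$.
\end{proof}

\subsection{The cost of finding the traps}
In this subsection, expectations are taken over $\omega$ and over the randomness of the algorithm.

\begin{lemme}\label{search}
For every algorithm with $n$ evaluations, there is a random set $U\subset\mathcal Z$ such that
\[
\ES|U|\le CnK^{-J}\qquad\text{and}\qquad\ES\,\mu_n\big(\lambda\,1_{\{|y|<2\}}(1-\chi_U)\big)\le C/K .
\]
\end{lemme}

\begin{proof}
A \emph{test} at level $j$ asks whether a given lattice point is marked at that level. We answer an evaluation at $x$ as follows. For $j=1,2,\dots,J$ in turn, we test all the neighbors of $u_{\ge j}$, and we stop at the first level where none is marked. At that level $\tau_j=0$, so these tests determine $\Sigma(x)$. Let $N_j$ be the total number of distinct tests at level $j$. Then $N_1\le2^dn$.

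Call $w$ \emph{open at level $j$} once a test $(v_j,w)$ has succeeded, or once at least $K/2$ distinct tests $(\cdot,w)$ have been made. Let $O_j$ be the final set of open points. As long as $w$ is not open, the conditional law of $\omega_j(w)$, given the past tests and the randomness of the algorithm, is uniform on more than $K/2$ values. A new test $(\cdot,w)$ then succeeds with probability at most $2/K$. Besides, at most $2N_j/K$ points $w$ receive $K/2$ tests or more. Hence
\[
\ES|O_j|\le\frac4K\,\ES N_j .
\]
A point tested at level $j+1$ is within sup-distance $1$ of a point of $O_j$. So $N_{j+1}\le3^d|O_j|$, and by induction $\ES|O_J|\le CnK^{-J}$.

Let $U$ be the set of points of $\mathcal Z$ within sup-distance $1$ of $O_J$. Then $|U|\le3^m|O_J|$. Suppose that $|y|<2$ and $\chi_U(y)<1$. Then no neighbor of $y/h$ belongs to $O_J$. Now $\lambda(x)=0$ unless a neighbor of $u_{\ge J}$ is marked. Given all the tests and the randomness of the algorithm, this has probability at most $2^{d+1}/K$. These data determine $\mu_n$ and $U$, so the second bound follows.
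\end{proof}

\subsection{Synthesis and proof of Theorem \ref{lower}}
By Lemma \ref{search}, \eqref{param} and Markov's inequality, the event
\[
\Omega_0=\Big\{|U|\le Cn^{2\theta},\quad\mu_n(\lambda1_{\{|y|<2\}})\le\mu_n(\lambda\chi_U)+\frac1{16C_1}\Big\}
\]
has probability at least $3/4$, for a suitable $C$ and large $n$. Let $\Omega_1=\{\mu_n(AF)\ge1/8\}$. The integral makes sense because $AF$ is bounded below.

\smallskip\noindent
$\bullet$ Suppose that $\PE(\Omega_1)\ge1/8$. For a small constant $c$, the function $f=ch^sn^{-\theta}F$ has $\|f\|_s\le1$. It satisfies $\mu_n(Af)\ge ch^sn^{-\theta}/8$ with probability at least $1/8$.

\smallskip\noindent
$\bullet$ Otherwise, $\PE(\Omega_0\setminus\Omega_1)\ge5/8$. On this event, Lemma \ref{F} gives $\mu_n(\lambda1_{\{|y|<2\}})\ge1/(8C_1)$, whence $\mu_n(\lambda\chi_U)\ge1/(16C_1)$. Put $a_w=\mu_n(Ag_w)$. By Lemma \ref{g} and \eqref{param}, $\sum_{w\in U}a_w\ge1/(32C_1)$ for large $n$. By the Cauchy--Schwarz inequality,
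\[
\sum_{w\in\mathcal Z}a_w^2\ge c\,n^{-2\theta}.
\]
Let $(\varepsilon_w)$ be independent symmetric signs, independent of everything else. Conditionally on $(a_w)$, the Paley--Zygmund inequality shows that $|\sum\varepsilon_wa_w|\ge\frac12(\sum a_w^2)^{1/2}$ with probability at least $3/16$. For a small constant $c$, the function $f=ch^s\sum\varepsilon_wg_w$ has $\|f\|_s\le1$. It satisfies $|\mu_n(Af)|\ge c'h^sn^{-\theta}$ with probability at least $\frac58\cdot\frac3{16}>\frac1{10}$.

\smallskip
In both cases, Fubini's theorem provides fixed values of $\omega$ and of the signs for which the bound holds with probability at least $1/10$. Subtracting $f(0)$ changes neither $Af$ nor $\|f\|_s$. Finally, since $s\le2s-\alpha$,
\[
h^s\asymp n^{-\frac{s}{2s-\alpha}\cdot\frac{\alpha}{(\alpha-1)J}}\ge n^{-\frac{\alpha}{(\alpha-1)J}}.
\]
This completes the proof.\qed

\section{An additional result}\label{add}
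The term depending on the dimension cannot be removed from Theorem \ref{lower}. Indeed, the argument of Lemma \ref{local} can be applied globally. If only evaluations are counted, this beats the rate $\sqrt n$ when $d<2(s-\alpha)$.

\begin{prop}\label{lowdim}
Assume $\mathbf{(S_{a,r})}$ and $\mathbf{(R_a)}$ with $V=1+|x|^2$, as well as $\mathbf{(I_\alpha)}$. Suppose that $\pi$ has compact support. For every $\varepsilon>0$, a deterministic algorithm with $n$ evaluations of $(b,\sigma,\kappa)$ returns a probability $\mu_n$ such that
\[
\sup_{\|f\|_s\le1}|\mu_n(Af)|\le C_\varepsilon\,n^{-\frac{s-\alpha}d+\varepsilon}.
\]
\end{prop}

\begin{proof}
Let $\mathcal B=\{f:f(0)=0,\ \|f\|_s\le1\}$. Fix $p>2$ and $\eta\in(0,1/2)$. For $f\in\mathcal B$, let $x_f$ maximize $f-\eta V^p$. Since $|f|\le V$, we have $|x_f|\le R:=(2/\eta)^{1/(2p-2)}$. By the maximum principle and \eqref{lyap}, $Af(x_f)\le C_3\eta$.

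All jumps from $B(0,R)$ land in a ball $B(0,CR)$. Let $Tf$ be the vector of the derivatives of $f$ of order $0,\dots,s-1$ on a grid of mesh $\rho\le1$ covering this ball. The span of $T\mathcal B$ has dimension $D\le C(R/\rho)^d$, and volumes are taken in this span. If $\|f\|_s\le2$ and $Tf=0$, then $\|D^jf\|\le C\rho^{s-j}$ on the ball for $j\le2$. By \eqref{split} and \eqref{rescale}, $|Af|\le CR^2\rho^{s-\alpha}$ on $B(0,R)$. We choose $\rho$ so that this bound equals $\eta$.

Given $x_1,\dots,x_i$, consider the convex set
\[
\mathcal K_i=T\{f\in\mathcal B:\ Af(x_j)\ge(C_3+2)\eta\ \text{ for all }j\le i\}.
\]
If it has positive volume, its centroid is $Tf$ for some $f\in\mathcal B$, and we evaluate the coefficients at $x_{i+1}=x_f$. By the choice of $\rho$, the centroid is not in $\mathcal K_{i+1}$. Gr\"unbaum's inequality \cite{G} then gives $\mathrm{vol}\,\mathcal K_{i+1}\le(1-1/e)\,\mathrm{vol}\,\mathcal K_i$.

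Suppose that some $f^*\in\mathcal B$ satisfies $Af^*(x_j)\ge(C_3+3)\eta$ for all $j\le i$. We have $|Af|\le CR^2$ on $B(0,R)$ for all $f\in\mathcal B$. So $\mathcal K_i$ contains $(1-t)Tf^*+t\mathcal K_0$ with $t=c\eta/R^2$. By comparing volumes, this is impossible after $CD\log(1/\eta)$ evaluations.

At that point, $\min_jAf(x_j)\le(C_3+3)\eta$ for every $f\in\mathcal B$. As $\mathcal B$ is convex and symmetric, the minimax theorem gives a probability $\mu$ on the $x_j$ with $\sup_{\mathcal B}|\mu(Af)|\le(C_3+3)\eta$. The number of evaluations is at most $C\eta^{-d/(s-\alpha)-O(1/p)}$, and it remains to take $p$ large.
\end{proof}

\begin{thebibliography}{LePaPa15}
\footnotesize
\bibitem[Bak59]{B} Bakhvalov N.S. (1959), On the approximate calculation of multiple integrals. English translation: \textit{J. Complexity}, 31 (2015), pp. 502--516.
\bibitem[BlJiLi26]{BJL} Blanchet J., Jin J., Liu H. (2026), Exact simulation of multivariate diffusions and bridges, arXiv:2610.11330.
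\bibitem[EtKu86]{EK} Ethier S., Kurtz T. (1986), \textit{Markov Processes: Characterization and Convergence}, Wiley.
\bibitem[GrLoSc88]{GLS} Gr\"otschel M., Lov\'asz L., Schrijver A. (1988), \textit{Geometric Algorithms and Combinatorial Optimization}, Springer.
\bibitem[Gru60]{G} Gr\"unbaum B. (1960), Partitions of mass-distributions and of convex bodies by hyperplanes, \textit{Pacific J. Math.}, 10, pp. 1257--1261.
\bibitem[HaHe80]{HH} Hall P., Heyde C. (1980), \textit{Martingale Limit Theory and its Application}, Academic Press.
\bibitem[KoOrTa12]{KOT} Kohatsu-Higa A., Ortiz-Latorre S., Tankov P. (2012), Optimal simulation schemes for L\'evy driven stochastic differential equations, arXiv:1204.4877.
\bibitem[KoHeMe18]{KHM} Korda M., Henrion D., Mezi\'c I. (2018), Convex computation of extremal invariant measures of nonlinear dynamical systems and Markov processes, arXiv:1807.08956.
\bibitem[KuDu01]{KD} Kushner H., Dupuis P. (2001), \textit{Numerical Methods for Stochastic Control Problems in Continuous Time}, 2nd ed., Springer.
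\bibitem[LaPa02]{LP} Lamberton D., Pag\`es G. (2002), Recursive computation of the invariant distribution of a diffusion, \textit{Bernoulli}, 8, pp. 367--405.
\bibitem[LePaPa15]{LPP} Lemaire V., Pag\`es G., Panloup F. (2015), Invariant measure of duplicated diffusions and application to Richardson--Romberg extrapolation, \textit{Ann. Inst. H. Poincar\'e Probab. Statist.}, 51, pp. 1562--1596.
\bibitem[Ng+24]{NK} Nguyen H.-V., Kieu T.-T., Luong D.-T., Ngo H.-L., Tran N.K. (2024), A multi-level Monte Carlo simulation for invariant distribution of Markovian switching L\'evy-driven SDEs with super-linearly growth coefficients, arXiv:2411.04081.
\bibitem[PaPa18]{PP} Pag\`es G., Panloup F. (2018), Weighted multilevel Langevin simulation of invariant measures, \textit{Ann. Appl. Probab.}, 28, pp. 3358--3417.
\bibitem[PaRe18]{PR} Pag\`es G., Rey C. (2018), Discretization of the ergodic functional central limit theorem, arXiv:1801.05710.
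\bibitem[Pan08a]{Pa} Panloup F. (2008), Recursive computation of the invariant measure of a stochastic differential equation driven by a L\'evy process, \textit{Ann. Appl. Probab.}, 18, pp. 379--426.
\bibitem[Pan08b]{Pb} Panloup F. (2008), Computation of the invariant measure for a L\'evy driven SDE: Rate of convergence, \textit{Stochastic Process. Appl.}, 118, pp. 1351--1384; arXiv:math/0611072.
\bibitem[PaRo08]{PRo} Papadimitriou C., Roughgarden T. (2008), Computing correlated equilibria in multi-player games, \textit{J. ACM}, 55(3), Art. 14.
\bibitem[RaTa75]{RT} Rauch J., Taylor M. (1975), Potential and scattering theory on wildly perturbed domains, \textit{J. Funct. Anal.}, 18, pp. 27--59.
\bibitem[Tan10]{T} Tankov P. (2010), High order weak approximation schemes for L\'evy-driven SDEs, arXiv:1012.5806.
\bibitem[Zh+25]{Z} Zhang B.H., Anagnostides I., Tewolde E., Berker R.E., Farina G., Conitzer V., Sandholm T. (2025), Expected variational inequalities, arXiv:2502.18605.
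\end{thebibliography}
\end{document}
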